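\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\est}{\varnothing}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Minimal product sets in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for any finite non-empty subsets $A_1,\dots,A_m$ of an arbitrary
group there is a finite subgroup whose order $h$ satisfies
$$ |A_1\cdots A_m|\ge
   h\big(\lceil |A_1|/h\rceil+\dots+\lceil |A_m|/h\rceil-m+1\big). $$
The case $m=2$ is a conjecture of Eliahou and Kervaire.

The proof rests on a non-abelian form of Kneser's theorem: one always has
$|AB|\ge|A|+|B|-|H|$ for a finite subgroup $H$ such that a translate of $AB$
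is partitioned into left and right cosets of $H$, arranged in layers along a
chain of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, written multiplicatively. For positive integers
$r_1,\dots,r_m$ not exceeding the order of $G$, put
$$ \mu_G(r_1,\dots,r_m):=\min\{|A_1\cdots A_m|\colon A_i\seq G,\ |A_i|=r_i\}. $$
Small products arise when the sets $A_i$ lie in progressions of cosets of a
subgroup. This leads one to compare $\mu_G$ with the function
$$ \kappa_G(r_1,\dots,r_m):=\min_h\;
   h\big(\lceil r_1/h\rceil+\dots+\lceil r_m/h\rceil-m+1\big), $$
where $h$ runs over the orders of the finite subgroups of $G$.

If $G$ is abelian, then $\mu_G=\kappa_G$; see \cite{ekp,ek05,pl}. This formula
contains the Cauchy--Davenport theorem. The inequality $\mu_G\ge\kappa_G$ comes
from Kneser's theorem \cite{kn}, by which the product of finite non-empty
subsets $A,B$ of an abelian group is a union of cosets of a finite subgroup $H$
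with
\begin{equation}\label{e:kneser}
  |AB|\ge|A|+|B|-|H|.
\end{equation}
In non-abelian groups both Kneser's theorem \cite{ol} and the equality
$\mu_G=\kappa_G$ \cite{de} can fail. We consider the following questions.
\begin{itemize}
\item[\textbf{Q1.}] What replaces the periodicity of $AB$ in an arbitrary
  group?
\item[\textbf{Q2.}] Does the inequality $\mu_G\ge\kappa_G$ hold in every group?
\end{itemize}
Eliahou and Kervaire conjectured that $\mu_G(r,s)\ge\kappa_G(r,s)$ for all
finite groups; see \cite{ek07a,ek07b}. We answer Q1, and use the answer to prove
the conjecture for all groups, finite or not, and any number of factors.

For finite solvable groups, Eliahou and Kervaire \cite{ek10} proved the weaker
bound in which $h$ runs over all divisors of $|G|$. The difference can be
considerable: for the alternating group of order $12$ and $r=s=6$ their bound
is $6$, whereas $\kappa_G(6,6)=9$. The function $\mu_G(r,s)$ has been determined
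for dihedral groups \cite{ek10}, for groups of order $pq$ and finite nilpotent
groups \cite{de,bk}, and recently for finite metacyclic groups \cite{jr}. In
each of these classes every divisor of $|G|$ is the order of a subgroup.

Concerning Q1, Olson \cite{ol} showed that for some finite subgroup $H$, a
\emph{subset} of $AB$ of size at least $|A|+|B|-|H|$ is a union of left cosets
or of right cosets of $H$. The work closest to ours is that of DeVos \cite{dv},
who classified all pairs with $|AB|<|A|+|B|$. He deduced \eqref{e:kneser} for a
subgroup $H$ such that $AB$ is a union, not necessarily disjoint, of cosets of
conjugates of $H$. It should be possible to extract our statements on two
factors from a case-by-case inspection of his classification, although we have
not found them in the literature. Our proofs do not use the classification.

\section{Summary of Results}\label{s:summary}

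\subsection{Cores of Product Sets}

We call a finite subgroup $H\le G$ a \emph{core} of a subset $S\seq G$ if there
are elements $u,v\in G$ and a chain of subgroups
$$ H=G_0\le G_1\le\dots\le G_k=G, $$
all finite except possibly the last, such that
\begin{itemize}
\item[(a)] $uSv$ contains $H$;
\item[(b)] for each $i\in[1,k]$, the \emph{layer} $uSv\cap(G_i\stm G_{i-1})$ is
  a union of left cosets of $G_{i-1}$, or a union of right cosets of $G_{i-1}$.
\end{itemize}
Layers may be empty, and the side may change from one layer to the next. In
particular, $uSv$ is a disjoint union of left and right cosets of $H$. In an
abelian group, $H$ is a core of $S$ exactly when $S$ is a non-empty union of
cosets of $H$. Thus the following result extends Kneser's theorem.

\begin{theorem}\label{t:core}
Let $A$ and $B$ be finite non-empty subsets of a group $G$. Then $AB$ has a
core $H$ such that
$$ |AB|\ge|A|+|B|-|H|. $$
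\end{theorem}

No more can be said about the set $AB$. By Lemma~\ref{l:cores}, every finite set
with core $H$ is a product $AB$ for which equality holds.

\subsection{The Minimum Size of a Product Set}

Our main result answers Q2.

\begin{theorem}\label{t:main}
Let $A_1,\dots,A_m$ be finite non-empty subsets of a group $G$. Then $G$ has a
finite subgroup whose order $h$ satisfies
$$ |A_1\cdots A_m|\ge h\Big(\sum_{i=1}^m\lceil |A_i|/h\rceil-m+1\Big). $$
Equivalently, $\mu_G\ge\kappa_G$ for every group $G$.
\end{theorem}

For many groups this determines $\mu_G$.

\begin{corollary}\label{c:exact}
If every finite subgroup of $G$ is normalized by an element of infinite order,
then $\mu_G=\kappa_G$.
\end{corollary}

The corollary applies to the general linear groups over any field of
characteristic zero. It also applies to $G\times\Z$ for every group $G$, so
$\kappa_G$ is the best lower bound that depends only on the orders of the finite
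subgroups.

The proof of Theorem~\ref{t:main} also bounds the size of a set which generates
a finite group slowly.

\begin{corollary}\label{c:diam}
Let $A$ be a generating set of a group $G$ of finite order $n$, and let
$m\ge1$. If $1\in A$ and $A^m\ne G$, then $G$ has a subgroup of index
$q\ge m+2$ such that
$$ |A|\le\frac nq\left(\left\lfloor\frac{q-2}{m}\right\rfloor+1\right). $$
\end{corollary}

Klopsch and Lev \cite[Theorem~2.5]{kl} showed that the maximum of the right-hand
side over the divisors $q\ge m+2$ of $n$ is attained by such a set in the cyclic
group. Hence the cyclic group is extremal among all groups of order $n$.

\subsection{Organization and Notation}

Section~\ref{s:tools} states the only external result needed in the proofs and
collects the basic properties of cores. Section~\ref{s:atoms} contains our main
estimate, Lemma~\ref{l:half}. Theorem~\ref{t:core} is proved in
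Section~\ref{s:core}, and the remaining results in Section~\ref{s:main}.

We write $[a,b]$ for the set of integers from $a$ to $b$. A left coset of $H$ is
a set $gH$. Following DeVos \cite{dv}, we treat the complement of a product set
on the same footing as its factors. Accordingly, \emph{from now on a set means a
finite or cofinite subset of $G$}. If $G$ is infinite and $X$ is cofinite, we
define the size of $X$ by
$$ |X|:=-|G\stm X|; $$
in particular $|G|=0$ in this case. Size is invariant under translations and
inversion, and additive on disjoint unions. We have $|X|\le|Y|$ whenever
$X\seq Y$ and $Y\stm X$ is finite. If $X$ is a union of left cosets, or of right
cosets, of a finite subgroup $H$, then $|H|$ divides $|X|$. Readers interested
only in finite groups can ignore this convention.

\section{Olson's Theorem and Basic Properties of Cores}\label{s:tools}

\begin{theorem}[Olson \cite{ol}]\label{t:olson}
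Let $X$ and $Y$ be non-empty subsets of a finite group $L$ such that $1\in Y$
and $\langle Y\rangle=L$. If $XY\ne L$, then $|XY|\ge|X|+|Y|/2$.
\end{theorem}

A non-empty union of left cosets, or of right cosets, of a finite subgroup $H$
has core $H$. In particular, $\{1\}$ is a core of every non-empty set.

\begin{lemma}\label{l:cores}
Let $H$ be a core of a set $S$.
\begin{itemize}
\item[(i)] $H$ is a core of $S^{-1}$ and, if $S\ne G$, of $G\stm S$.
\item[(ii)] There are sets $X=XH$ and $Y=HY$ such that $S=XY$ and
  $|X|+|Y|=|S|+|H|$. In particular, $|H|$ divides $|S|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $u=v=1$ in the definition of a core.

(i) The claim about $S^{-1}$ is clear. Suppose that $S\ne G$, let $i\ge1$ be
minimal with $G_i\nsubseteq S$, and pick $g\in G_i\stm S$. By symmetry, assume
that the $i$th layer is a union of left cosets of $G_{i-1}$. Then
$S':=g^{-1}(G\stm S)$ contains $G_{i-1}$, and $S'\cap G_i$ is a union of left
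cosets of $G_{i-1}$. For $j>i$ we have $g\in G_{j-1}$. So left multiplication by
$g^{-1}$ preserves $G_j\stm G_{j-1}$, permutes the left cosets of $G_{j-1}$, and
fixes its right cosets. Thus $S'$ satisfies (a) and (b) for the same chain.

(ii) Let $X$ consist of $H$ and of the layers which are unions of left cosets as
in (b). Let $Y$ consist of $H$ and the remaining layers. Then $XH=X$, $HY=Y$,
$X\cap Y=H$ and $X\cup Y=S$. This gives the formula for the sizes and the
inclusion $S\seq XY$. Given $x\in X$ and $y\in Y$, let $i$ and $j$ be minimal
with $x\in G_i$ and $y\in G_j$. If $i>j$, then $xy\in xG_{i-1}\seq S$. If $i<j$,
then $xy\in G_{j-1}y\seq S$. If $i=j$, then both are $0$ and $xy\in H$. Hence
$XY=S$.
\end{proof}

\section{Atoms}\label{s:atoms}

Throughout this section $T$ is a set with $\est\ne T\ne G$. A \emph{$T$-pair} is
a pair $(X,Y)$ of non-empty sets such that $XY\seq T$ and $T\stm XY$ is finite.
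Its \emph{deficiency} is $|X|+|Y|-|T|$. If $T$ is finite, then $X$ and $Y$ have
at most $|T|$ elements each. If $T$ is infinite, then exactly one of $X,Y$ is
infinite, and $|X|+|Y|\le0$ because $X\cap gY^{-1}=\est$ for $g\notin T$. In
both cases the deficiencies are bounded from above. Note that $(Y^{-1},X^{-1})$
is a $T^{-1}$-pair with the same deficiency.

For a non-empty set $Y$ put
$$ Y^*:=\{x\in G\colon xY\seq T\},\qquad d(Y):=|Y^*|+|Y|-|T|, $$
and call $Y$ \emph{admissible} if $Y^*\ne\est$. In this case $(Y^*,Y)$ is a
$T$-pair, and $d(Y)$ is the largest deficiency of a $T$-pair with second member
$Y$. We have $(gY)^*=Y^*g^{-1}$, so $d(gY)=d(Y)$. Moreover,
$(Y\cup Z)^*=Y^*\cap Z^*$ and $(Y\cap Z)^*\supseteq Y^*\cup Z^*$. Therefore
\begin{equation}\label{e:super}
  d(Y\cup Z)+d(Y\cap Z)\ge d(Y)+d(Z)
\end{equation}
whenever $Z$ is finite and meets $Y$.

Let $L\le G$. An \emph{$L$-atom} of $T$ is an admissible finite subgroup
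$H\le L$ such that $d(Y)\le d(H)$ for all admissible $Y\seq L$, with strict
inequality if $Y\subsetneq H$. The next lemma is a standard argument of Mann
\cite{ma} and Hamidoune \cite{ha}; see also \cite{dv}.

\begin{lemma}\label{l:atom}
\textup{(i)} At least one of $T$ and $T^{-1}$ has a $G$-atom.

\textup{(ii)} If $L$ is an admissible finite subgroup, then $T$ has an $L$-atom.
\end{lemma}

\begin{proof}
We begin with (ii), where all non-empty subsets of $L$ are admissible. Among
those maximizing $d$ choose one, $Y$, of least cardinality, and translate it so
that $1\in Y$. Let $y\in Y$ and $Z:=y^{-1}Y$. As $Y\cup Z$ is admissible,
\eqref{e:super} gives $d(Y\cap Z)\ge d(Y)$, and so $Z=Y$. Hence $Y$ is a
subgroup, and it is an $L$-atom.

For (i), choose a $T$-pair of maximum deficiency in which the smaller of the two
cardinalities is least. Passing to $T^{-1}$ if necessary and translating, we may
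assume that the pair is $(Y^*,Y)$, that $Y$ is the smaller member, and that
$1\in Y$. The previous argument applies once we know that $Y\cup Z$ is
admissible. If it is not, then $Y^*$ and $Z^*$ are disjoint, hence finite, and
$|(Y\cap Z)^*|\ge2|Y^*|\ge|Y^*|+|Y|$. This gives $d(Y\cap Z)>d(Y)$, which is
impossible.
\end{proof}

For the rest of this section let $H$ be an $L$-atom of $T$, and write
\begin{equation}\label{e:notation}
  h:=|H|,\quad \Delta:=d(H),\quad U:=H^*,\quad E:=T\stm U,\quad e:=|E|.
\end{equation}
Thus $U$ is the union of the left cosets of $H$ contained in $T$, the set $E$ is
finite, and $\Delta=h-e$. Since $\Delta\ge d(\{1\})=1$, we have $e<h$.

\begin{lemma}\label{l:half}
Let $W$ and $Y$ be non-empty sets such that $WY\seq E$ and $Y$ lies in a left
coset of $H$. Then $|W|+|Y|\le(h+e)/2$.
\end{lemma}

\begin{proof}
Since $(W,Y)$ may be replaced by $(Wg,g^{-1}Y)$, it is enough to consider pairs
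with $Y\seq H$. For such a pair, $Y\ne H$ because $e<h$, and $Y^*$ contains the
disjoint union of $U$ and $W$. Hence $|W|+|Y|-e\le d(Y)<\Delta$, that is,
\begin{equation}\label{e:less}
  |W|+|Y|<h.
\end{equation}

Take a pair with $|W|+|Y|$ maximal and, subject to this, with $\min\{|W|,|Y|\}$
minimal. We may assume that $1\in Y$. For $g\in H$, each of the pairs
$$ (W\cup Wg,\ Y\cap g^{-1}Y)\quad\text{and}\quad(W\cap Wg,\ Y\cup g^{-1}Y) $$
has its product in $E$, and their four sizes add up to $2(|W|+|Y|)$. Suppose
that the smaller of $W$ and $Y$ meets its translate. Then so does the larger,
as otherwise one of these pairs would have non-empty members of total size
exceeding $2\max\{|W|,|Y|\}$. Both pairs therefore attain the maximum. By
minimality, the smaller set equals its translate.

We claim that there is a subgroup $J\le H$ with
$$ WJ=W,\qquad JY=Y,\qquad |WY|=|W||Y|/|J|. $$
If $|Y|\le|W|$, then $y^{-1}Y=Y$ for all $y\in Y$. So $J:=Y$ is a subgroup, and
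$WJ=W$ by maximality. If $|W|<|Y|$, let $J:=\{g\in H\colon Wg=W\}$. Then $JY=Y$
by maximality, and the translates $Wy$ for $y$ in distinct right cosets of $J$
in $H$ are disjoint. This proves the claim.

Now $|J|$ divides each of $|W|$, $|Y|$ and $h$. By \eqref{e:less} and the claim,
$$ h\ge|W|+|Y|+|J|,\qquad e\ge|W||Y|/|J|\ge|W|+|Y|-|J|. $$
Adding these inequalities completes the proof.
\end{proof}

We apply this estimate to the operation of filling a coset. The operation itself
is called purification in \cite{dv}; compare also the isoperimetric proof of
Kneser's theorem by Balandraud \cite{ba}.

\begin{lemma}\label{l:fill}
Let $Y\seq L$ be admissible, and let $P$ be a left coset of $H$ which meets $Y$
and satisfies $Y^*\nsubseteq P^*$.
\begin{itemize}
\item[(i)] We have $d(Y\cap P)\le\Delta/2$ and $d(Y\cup P)\ge d(Y)+\Delta/2$.
\item[(ii)] If $Y^*\cap P^*\ne\est$, then $d(Y)\le d(Y\cap P)$.
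\end{itemize}
\end{lemma}

\begin{proof}
Put $Z:=Y\cap P$ and $W:=Z^*\stm P^*$. Then $W\ne\est$ and $WZ\seq E$. Since
$|P^*|=|U|$, Lemma~\ref{l:half} gives $d(Z)=|W|+|Z|-e\le\Delta/2$. The rest of
(i) follows from \eqref{e:super} and $d(P)=\Delta$. In (ii) the set
$Y\cup P\seq L$ is admissible, so $d(Y\cup P)\le\Delta$, and we use
\eqref{e:super} again.
\end{proof}

\begin{corollary}\label{c:large}
Suppose that $L$ is finite and admissible. If $\est\ne Y\seq L$ and
$d(Y)>\Delta/2$, then $Y^*Y\seq U$.
\end{corollary}

\begin{proof}
Let $P$ be a left coset of $H$ meeting $Y$. Then $Y^*\cap P^*$ contains the
non-empty set $L^*$. Lemma~\ref{l:fill} forces $Y^*\seq P^*$, and so
$Y^*P\seq U$.
\end{proof}

\section{Cores of product sets: proof of Theorem~\ref{t:core}}\label{s:core}

If $AB=G$, then $H=G$ satisfies Theorem~\ref{t:core}. The other case is
contained in the following statement, which also allows cofinite sets.

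\begin{proposition}\label{p:core}
Let $X$ and $Y$ be non-empty sets with $T:=XY\ne G$. Then $T$ has a core of
order at least $\delta:=|X|+|Y|-|T|$.
\end{proposition}

\begin{proof}
We assume the proposition for all finite proper subgroups of $G$ and deduce it
for $G$. This proves it for finite groups by induction, and then for all groups.
We may suppose that $\delta>0$. By Lemma~\ref{l:cores}\,(i), we are free to
replace $(X,Y,T)$ by $(Y^{-1},X^{-1},T^{-1})$.

\smallskip\noindent
\emph{Assertion. The proposition holds if $X$ or $Y$ lies in a coset of a finite
proper subgroup.}

By symmetry let this set be $Y$. Replacing $(X,Y)$ by $(Xy,y^{-1}Y)$ with
$y\in Y$, we may assume that $1\in Y$. Then $L:=\langle Y\rangle$ is finite and
proper, $X\seq T$, and $T\stm X$ has $|Y|-\delta$ elements.

For each left coset $C$ of $L$ we have $T\cap C=(X\cap C)Y$. If
$\est\ne T\cap C\ne C$, then $C$ contains at least $|Y|/2$ elements of
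$T\stm X$, by Theorem~\ref{t:olson}. So there is at most one such coset. If
there is none, then $L$ is a core of $T$, and $|L|\ge|Y|\ge\delta$.

Otherwise, translating $X$ on the left, assume that this coset is $L$. Then
$|X\cap L|+|Y|-|T\cap L|\ge\delta$. Hence $T\cap L$ has a core of order at least
$\delta$ in the group $L$, given by some $u,v\in L$ and a chain ending in $L$.
As $uTv\stm L$ is a union of left cosets of $L$, appending $G$ to this chain
proves the assertion.

\smallskip
We turn to the general case. By Lemma~\ref{l:atom} we may assume that $T$ has a
$G$-atom $H$, and we use the notation \eqref{e:notation}. Enlarging $X$, we may
also assume that $X=Y^*$, so that $\delta=d(Y)\le\Delta$. If $E=\est$, then $H$
is a core of $T$ of order $\Delta$. So let $E\ne\est$. Since $\est\ne U\ne G$,
both $H$ and
$$ K:=\{g\in G\colon gU=U\} $$
are finite proper subgroups.

Consider the left cosets $P$ of $H$ which meet $Y$. Let $F$ be the union of
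those with $X\seq P^*$, so that $XF\seq U$. None of the others is contained in
$Y$, so they are finite in number; call them $P_1,\dots,P_t$. We have $t\ge1$
because $E\ne\est$. Put
$$ Y_i:=Y\cap P_i,\qquad X_i:=X\cap P_i^*. $$
Then
\begin{equation}\label{e:parts}
  X_i\ne X,\qquad X_iP_i\seq U,\qquad (X\stm X_i)Y_i\seq E.
\end{equation}

\smallskip\noindent
\emph{Step 1: the sets $X_i$ are pairwise disjoint.}
Lemma~\ref{l:fill}\,(i) gives $d(Y_i)\le\Delta/2$ for all $i$. For $i\ne j$, two
applications of \eqref{e:super} now yield
$$ d(Y\cup P_i\cup P_j)\ge d(Y)+\Delta>\Delta. $$
Thus $Y\cup P_i\cup P_j$ is not admissible, which means that $X_i\cap X_j=\est$.

\smallskip\noindent
\emph{Step 2: the case where $t=1$ and $X_1\ne\est$.}
Here $d(Y_1)\ge\delta$ by Lemma~\ref{l:fill}\,(ii). The set $Y_1^*$ contains
$P_1^*$ and $X$, while $P_1^*Y_1=U$ and $XY_1\supseteq E$. Hence $T=Y_1^*Y_1$,
and the assertion applies to this factorization.

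From now on we exclude this case. Then $X$ is finite. Indeed, if $X$ were
infinite, all the $X_i$ would be cofinite, and Step~1 would give $t=1$.

\smallskip\noindent
\emph{Step 3: a size estimate.}
For $x\in X$, the set $U\stm xF$ is a union of finitely many left cosets of $H$.
If $|F|=|U|$, then $xF=U$ for all $x\in X$. In that case $X$ lies in a right
coset of $K$, and the assertion applies. So we may assume that $|F|\le|U|-h$.
Write
$$ a:=|X|,\qquad b:=|Y_1|+\dots+|Y_t|. $$
From $0<\delta\le a+b+|F|-|U|-e$ we obtain
\begin{equation}\label{e:ab}
  a+b>h+e.
\end{equation}

\smallskip\noindent
\emph{Step 4: the sets $X_i$ cover $X$.}
Suppose that some $x\in X$ lies in no $X_i$. By \eqref{e:parts} we have
$x(Y_1\cup\dots\cup Y_t)\seq E$. Hence $b\le e$, and \eqref{e:ab} gives $a>h>e$.
Since $|X\stm X_i|\le e$ by \eqref{e:parts}, every $X_i$ is non-empty. As the
case of Step~2 is excluded, $t\ge2$.

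Lemma~\ref{l:half} and \eqref{e:parts} give $a-|X_i|+|Y_i|\le(h+e)/2$ for each
$i$. Summing over $i$ and using Step~1, we get
$$ (t-1)a+b\le t(h+e)/2. $$
But \eqref{e:ab} and $a>(h+e)/2$ show that
$$ (t-1)a+b=(a+b)+(t-2)a>t(h+e)/2, $$
a contradiction. Thus $X=X_1\cup\dots\cup X_t$. In particular $t\ge2$, because
$X_1\ne X$.

\smallskip\noindent
\emph{Step 5: each non-empty $X_i$ lies in a right coset of $K$.}
Put $Z_i:=Y\cup P_i$. Then $Z_i^*=X_i$, and by Lemma~\ref{l:fill}\,(i),
\begin{equation}\label{e:Zi}
  d(Z_i)\ge\delta+\Delta/2.
\end{equation}
By Step~1 and \eqref{e:parts}, we have $X_iY_j\seq E$ for all $j\ne i$. As
$t\ge2$, this implies $|X_i|\le e$ and $b-|Y_i|\le e$. Therefore
$$ 0<d(Z_i)\le|F\cup P_i|+2e-|T|=|F\cup P_i|-|U|+e. $$
For $x\in X_i$, the set $x(F\cup P_i)$ is a union of left cosets of $H$ inside
$U$, and by the last inequality it misses fewer than $h$ elements of $U$. So it
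equals $U$. Hence $X_i\seq Kx_i$, where $x_i$ is any fixed element of $X_i$.

\smallskip\noindent
\emph{Step 6: conclusion.}
We apply Section~\ref{s:atoms} to $T':=T^{-1}$, marking the corresponding
objects with a prime. The subgroup $K$ is admissible for $T'$, since
$U^{-1}K=U^{-1}\seq T'$. By Lemma~\ref{l:atom}\,(ii), $T'$ has a $K$-atom $H'$.
We have $\Delta'\le\Delta$, because $\Delta$ is the maximum deficiency of a
$T$-pair and hence of a $T'$-pair.

If $X_i\ne\est$, then $(Z_i^{-1}x_i^{-1},\,x_iX_i^{-1})$ is a $T'$-pair whose
second member lies in $K$. By \eqref{e:Zi},
$$ \Delta'\ge d'(x_iX_i^{-1})\ge\delta+\Delta/2>\Delta'/2. $$
Corollary~\ref{c:large} shows that $(X_iZ_i)^{-1}\seq U'$. By Step~4 the sets
$X_iZ_i$ cover $T$, so $T'=U'$. Thus $T$ is a union of right cosets of $H'$, and
$|H'|=\Delta'>\delta$.
\end{proof}

\section{Minimal product sets: proofs of Theorem~\ref{t:main} and
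Corollaries~\ref{c:exact} and~\ref{c:diam}}\label{s:main}

In an abelian group, a set which is maximal subject to a restriction on its
iterated sumset has the same period as that sumset, and Kneser's theorem can
then be applied to one summand at a time; see
\cite[Lemma~5.1 and Proposition~2.8]{kl}. We also pass to maximal sets, with the
largest core in place of the common period.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $S:=A_1\cdots A_m$. If $S=G$, take $h=|G|$. Otherwise choose sets
$B_i\supseteq A_i$ for $i\in[1,m]$, maximal subject to $B_1\cdots B_m=S$; each
has at most $|S|$ elements. Put $B_0:=G\stm S^{-1}$, and read the indices of the
sets $B_i$ modulo $m+1$. We claim that
\begin{equation}\label{e:maximal}
  B_{i+1}B_{i+2}\cdots B_{i+m}=G\stm B_i^{-1}\qquad\text{for all }i.
\end{equation}
For $i=0$ this is the definition. The condition $1\notin B_0\cdots B_m$ is
invariant under cyclic shifts, so the left-hand side is always contained in the
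right-hand side. If $i\ne0$ and $g^{-1}$ lies outside the left-hand side, then
adding $g$ to $B_i$ preserves this condition, and hence the product $S$. So
$g\in B_i$ by maximality, which proves \eqref{e:maximal}.

The order of any core of $B_i$ divides the non-zero integer $|B_i|$. We can
therefore choose, among all cores of all the sets $B_0,\dots,B_m$, one of
largest order. Let it be a core $H$ of $B_j$, and put
$$ h:=|H|,\qquad c_i:=\lceil|B_i|/h\rceil-1. $$
Write $B_j=XY$ as in Lemma~\ref{l:cores}\,(ii), so that
\begin{equation}\label{e:root}
  |X|+|Y|=|B_j|+h=(c_j+2)h.
\end{equation}
Define $Q_0:=Y$ and $Q_k:=Q_{k-1}B_{j+k}$ for $k\in[1,m]$. Since $HQ_k=Q_k$,
every $|Q_k|$ is divisible by $h$.

Fix $k\in[1,m]$, and put $i:=j+k$ and $R:=G\stm Q_k^{-1}$. From
$1\notin Q_kB_{i+1}\cdots B_{j+m}X$ we get
$R\supseteq B_{i+1}\cdots B_{j+m}X$. By \eqref{e:maximal}, the product
$RQ_{k-1}$ thus contains $G\stm B_i^{-1}$. As $1\notin RQ_{k-1}B_i$, in fact
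$$ RQ_{k-1}=G\stm B_i^{-1}. $$
By Proposition~\ref{p:core}, this set has a core of order at least
$$ |R|+|Q_{k-1}|-(|G|-|B_i|)=|B_i|+|Q_{k-1}|-|Q_k|. $$
By Lemma~\ref{l:cores}\,(i) this is also a core of $B_i$, so its order is at
most $h$. Hence $|Q_k|-|Q_{k-1}|\ge|B_i|-h$. The left-hand side is a multiple of
$h$, and therefore
\begin{equation}\label{e:gain}
  |Q_k|-|Q_{k-1}|\ge c_{j+k}h.
\end{equation}

The sets $Q_m$ and $X^{-1}$ are disjoint. If $G$ is infinite, one of them is
cofinite, because $B_0$ is. In all cases, then, $|Q_m|+|X|\le|G|$. Summing
\eqref{e:gain} over $k$ and using \eqref{e:root}, we obtain
$$ (c_0+c_1+\dots+c_m+2)h\le|G|. $$
Finally, $c_0h\ge|B_0|-h=|G|-|S|-h$. Consequently
\begin{equation}\label{e:final}
  |S|\ge(c_1+\dots+c_m+1)h,
\end{equation}
and the theorem follows from $|B_i|\ge|A_i|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
Let $H$ be a subgroup whose order $h$ attains the minimum defining
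$\kappa_G(r_1,\dots,r_m)$, and let $g$ be an element of infinite order
normalizing $H$. The cosets $g^kH$ are distinct. So we can choose an
$r_i$-element set $A_i$ in the union of those with
$0\le k<\lceil r_i/h\rceil$. Then $A_1\cdots A_m$ lies in a union of
$\sum_i\lceil r_i/h\rceil-m+1$ cosets of $H$. Thus $\mu_G\le\kappa_G$, and
Theorem~\ref{t:main} gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:diam}]
We follow the proof of Theorem~\ref{t:main} with $A_1=\dots=A_m=A$, and show
that each $c_i$ in \eqref{e:final} can be replaced by $\max\{c_i,1\}$.

Let $i\in[1,m]$. Suppose first that $i\equiv j+k\pmod{m+1}$ with $k\in[1,m]$.
Then $Q_{k-1}\seq Q_{k-1}A\seq Q_k\ne G$, and the first inclusion is strict
because $A$ generates $G$. So the left-hand side of \eqref{e:gain} is at least
$h$. Suppose next that $i=j$ and $c_j=0$. Then $B_j$ is a coset of a conjugate
of $H$. It contains $1$ and the generating set $A$, so it equals $G$, contrary
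to $S\ne G$.

With $q:=n/h$ we now have
$$ q>|S|/h\ge m\max\{\lceil|A|/h\rceil-1,\,1\}+1. $$
Hence $q\ge m+2$ and $\lceil|A|/h\rceil\le\lfloor(q-2)/m\rfloor+1$.
\end{proof}

\end{document}
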